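\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\vm}{v_\infty^m}

\begin{document}

\title[A short proof that haptotaxis is negligible]{A short proof of the negligibility of haptotaxis in a planar chemotaxis-haptotaxis model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35K51, 35B44, 35B45; Secondary: 35B40, 92C17}
\keywords{Chemotaxis-haptotaxis, critical mass, boundedness, blow-up, heat semigroup}

\begin{abstract}
We consider the no-flux problem for
\[
u_t=\Delta u-\nabla\cdot(\chi u\nabla v+\xi u\nabla w),\quad
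\tau v_t=\Delta v-v+u,\quad w_t=-vw+\eta w(1-w)
\]
in a bounded planar domain. Jin and Xiang showed that $w$ has almost no influence on global existence, boundedness, blow-up and long time behavior. We give a short proof of their theorem. Three inequalities between supremum norms and one use of Gronwall's lemma replace all the $L^q$ testing procedures, and they treat $\tau=0$ and $\tau=1$, finite and infinite times, and small $\chi$ together.

Our statement differs from the original in three quantitative details. Counterexamples show that two of the changes are necessary. The third is that, for $\tau=1$, our constant in the approximate blow-up estimate is half the printed one. This is also what the original argument gives once an error in its initial energy is corrected.
\end{abstract}

\maketitle

\section{Introduction and main results}

Cells that climb the gradient of a chemical which they themselves produce are described by the Keller--Segel system \cite{KS}
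\begin{equation}\label{KS}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v),\qquad \tau v_t=\Delta v-v+u .
\end{equation}
In a smooth bounded domain $\Om\subset\mathbb R^2$ with Neumann conditions, its behavior depends on the mass $m=\io u$. All solutions are bounded if $m\chi<4\pi$ \cite{GZ,NSY}. Unbounded solutions exist if $m\chi>4\pi$ and $m\chi\notin4\pi\mathbb N$ \cite{HW}.

In the tumor invasion model of Chaplain and Lolas \cite{CL}, the cells also follow the gradient of an immobile tissue $w$. This is called haptotaxis. With logistic damping of the cells, planar solutions are bounded \cite{Tao}, and weaker damping or small mass suffices as well \cite{XZ}. Without cell kinetics the model is
\begin{equation}\label{CH}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)-\xi\nabla\cdot(u\nabla w),&x\in\Om,\ t>0,\\
\tau v_t=\Delta v-v+u,&x\in\Om,\ t>0,\\
w_t=-vw+\eta w(1-w),&x\in\Om,\ t>0,\\
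\partial_\nu u-\chi u\partial_\nu v-\xi u\partial_\nu w=\partial_\nu v=0,&x\in\partial\Om,\ t>0,\\
(u,\tau v,w)(\cdot,0)=(u_0,\tau v_0,w_0),&x\in\Om.
\end{cases}
\end{equation}
We assume, for some $\theta\in(0,1)$, that
\begin{equation}\label{data}
\begin{gathered}
(u_0,\tau v_0,w_0)\in C(\bar\Om)\times W^{1,\infty}(\Om)\times C^{2+\theta}(\bar\Om),\\
u_0,\ \tau v_0,\ w_0\ge0,\qquad u_0\not\equiv0,\qquad \partial_\nu w_0|_{\partial\Om}=0 .
\end{gathered}
\end{equation}

Jin and Xiang \cite[Theorem 1.1]{JX} showed that \eqref{CH} behaves almost exactly like \eqref{KS}. Their boundedness proof starts from an entropy bound. It continues with a differential inequality for $\io(u^2+\tau|\nabla v|^4+|\nabla w|^6)$, which needs a trace estimate and a logarithmic Gagliardo--Nirenberg inequality, and then passes to $L^3$ and to $L^\infty$. This chain is run for finite times, again for infinite times, and once more, from a different entropy estimate, for $\chi=0$. For radial solutions in a disk, Mao and Xiang \cite{MX} recently obtained the threshold $8\pi/\chi$, with finite-time blow-up when $w_0(0)=0$. They also shortened the boundedness proof in that setting, still using a coupled functional of the same type.

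We remove this chain. Let $M$, $N$ and $\beta$ be the running maxima of $\|u\|_\infty$, $\|\nabla v\|_\infty$ and $\|\chi\nabla v+\xi\nabla w\|_\infty$. Let $\sigma$ bound the mass of $u$ above a fixed height. The three equations of \eqref{CH} give, in order,
\[
\sqrt M\lesssim 1+\sqrt m\,\beta,\qquad
N\lesssim1+\sqrt{\sigma M},\qquad
\beta\le\chi N+C+C\int_0^t\omega N,
\]
with an integrable weight $\omega$. Haptotaxis appears only as a memory term, which Gronwall's lemma controls whatever the size of $\xi$. So the solution is bounded as soon as $\chi^2m\sigma$ is small. This single criterion serves all five parts of the theorem.

For \eqref{KS}, Cao \cite{Cao} proved by interpolation and maximal regularity that equi-integrability implies boundedness; the truncation idea goes back at least to \cite{BHN}. Absorbing $M$ in Duhamel's formula is a standard device, cf.\ \cite[Lemma 3.2]{BBTW}. The energy identity and its use with Gronwall's lemma are due to \cite{JX}, and we prove them again. Our blow-up argument follows the plan of \cite{HW,JX}, but needs neither Schauder estimates nor a change of variables. Besides local existence, we quote three classical facts, all also used in \cite{JX} and none involving haptotaxis: heat semigroup estimates, the Trudinger--Moser inequality, and an energy bound for the steady states of \eqref{KS}.

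To state the result, write $\|\cdot\|_q$ for the norm of $L^q(\Om)$, let $\lambda_1$ be the first positive Neumann eigenvalue of $-\Delta$, and put
\[
m=\io u_0,\qquad K=\max\{1,\|w_0\|_\infty\}.
\]
Fix a continuous function $k>0$ such that the Neumann heat kernel satisfies $p(t,x,y)\ge k(t)$ for all $t,x,y$, and set
\[
\zeta(t)=\int_0^te^{-s}k(s)\,ds,\qquad \vm=m\zeta(\infty).
\]
One can always take $k(t)=\min_{x,y}p(t,x,y)$. The choice made in \cite{JX} is
\begin{equation}\label{gauss}
k(t)=\frac1{4\pi t}\,e^{-(\operatorname{diam}\Om)^2/(4t)} .
\end{equation}
It is valid for convex $\Om$, cf.\ \cite{HPW}: the free heat kernel then has nonpositive normal derivative, so it lies below $p$. If $\eta<\vm$, define $\delta$ and $I$ by
\[
m\zeta(\delta)=\frac{\eta+\vm}2,\qquad
I=\begin{cases}1/(\vm-\eta),&\tau=0,\\ \delta+2/(\vm-\eta),&\tau=1.\end{cases}
\]
Finally, the solution operators of \eqref{KS} are
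\begin{align}
\phi(t;u,v)&=e^{t\Delta}u_0-\chi\int_0^te^{(t-s)\Delta}\nabla\cdot(u\nabla v)(s)\,ds,\notag\\
\psi(t;u,v)&=\tau e^{-t}e^{t\Delta}v_0+\int_0^{t/\tau}e^{-s}e^{s\Delta}u(t-\tau s)\,ds.\label{psi}
\end{align}
Here $t/0=\infty$, so that $\psi=(1-\Delta)^{-1}u(t)$ when $\tau=0$.

\begin{theorem}\label{main}
Let $\Om\subset\mathbb R^2$ be a smooth bounded domain, let $\chi,\xi>0$, $\eta\ge0$, $\tau\in\{0,1\}$, and assume \eqref{data}.
\begin{itemize}
\item[(B1)] \textbf{Global existence.} If $m\chi<4\pi$, then \eqref{CH} has a unique global classical solution. It is bounded on finite time intervals, and $u,v>0$, $w\ge0$ for $t>0$.

\item[(B2)] \textbf{Boundedness.} If $m\chi<4\pi$ and $\eta<\vm$, then
\begin{equation}\label{bdd}
\|u(t)\|_\infty+\|v(t)\|_{W^{1,\infty}}+\|w(t)\|_{W^{1,\infty}}\le C
\end{equation}
for all $t\ge0$.

\item[(B3)] \textbf{Blow-up or approximate blow-up.} Let $m\chi>4\pi$, $m\chi\notin4\pi\mathbb N$ and $\eta<\vm$. For $x_0\in\partial\Om$ and $\ep>0$, let $V_\ep$ be the function
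\[
\frac1\chi\ln\frac{\ep^2}{(\ep^2+\pi|x-x_0|^2)^2}
\]
minus its mean, and let $U_\ep=me^{\chi V_\ep}/\io e^{\chi V_\ep}$. Let $(u^\ep,v^\ep,w^\ep)$ be the solution with data $(U_\ep,\tau(V_\ep-\inf V_\ep),w_0)$. Then either (A) some $u^\ep$ blows up in finite or infinite time, or (B) all these solutions are global and bounded, and
\begin{gather}
\liminf_{\ep\to0}\frac{\sup_{t>0}\io u^\ep v^\ep}{-\ln\ep}\ge\frac{2(m\chi-4\pi)}{K\chi\xi I},\label{ab1}\\
\liminf_{\ep\to0}\frac{\min\{\sup_{t>0}\|u^\ep\|_\infty,\ \sup_{t>0}\|v^\ep\|_\infty\}}{-\ln\ep}\ge\frac{2(m\chi-4\pi)}{mK\chi\xi I}.\label{ab2}
\end{gather}

\item[(B4)] \textbf{Convergence in the sense of solution operators.} Let $0<\lambda<\vm-\eta$. Every global solution satisfies $\|w(t)\|_\infty\le Ce^{-\lambda t}$ and $v(t)=\psi(t;u,v)$. If it also satisfies \eqref{bdd}, then
\begin{equation}\label{wdecay}
\|w(t)\|_{W^{1,\infty}}\le Ce^{-\lambda t},
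\end{equation}
and, provided $\lambda<\lambda_1$,
\begin{equation}\label{op}
\|u(t)-\phi(t;u,v)\|_\infty\le C\xi e^{-\lambda t}.
\end{equation}

\item[(B5)] \textbf{Convergence for small $\chi$.} Let $\eta<\vm$. There are $\chi_0\in(0,4\pi/m)$ and $c>0$ such that, for $\chi\le\chi_0$, \eqref{wdecay} holds and
\begin{equation}\label{conv}
\|u(t)-u^0(t)\|_\infty+\|v(t)-v^0(t)\|_{W^{1,\infty}}\le C\xi e^{-\lambda t}
\end{equation}
whenever $0<\lambda<\min\{\lambda_1-c\chi,\ \vm-\eta\}$. Here $(u^0,v^0)$ solves \eqref{KS} with data $(u_0,\tau v_0)$.
\end{itemize}
The constants $C$ may depend on the data, the parameters and $\lambda$, but not on $t$.
\end{theorem}

\begin{remark}[Comparison with the statement in \cite{JX}]
We refer to the arXiv version. There are three differences.
\begin{itemize}
\item[(R1)] Whenever \eqref{gauss} is a lower bound for $p$, in particular on convex domains, we may use it, and then $\vm$ and $\delta$ are exactly those of \cite{JX}. That paper uses \eqref{gauss} on every smooth domain. This is not legitimate: with that choice, (B4) is false on some nonconvex domains (Section~\ref{ex1}). On such domains one takes $k=\min p$.

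\item[(R2)] In \cite{JX}, (B5) is stated for all $\lambda<\min\{\lambda_1,\vm-\eta\}$ with a single $\chi_0$. If $\vm-\eta<\lambda_1$, this follows from our version by decreasing $\chi_0$. Otherwise we reach each such $\lambda$ with a $\chi_0$ depending on $\lambda$, as does the proof in \cite{JX}. This dependence cannot be removed (Section~\ref{ex2}).

\item[(R3)] For $\tau=0$, the constants in \eqref{ab1} and \eqref{ab2} exceed those of \cite{JX}. For $\tau=1$ they are half as large. The printed constants rest on \cite[Lemma 4.2]{JX}, which bounds the initial energy by $4(m-4\pi/\chi)\ln\ep+O(1)$. The true value is $2(m-4\pi/\chi)\ln\ep+O(1)$, see Lemma~\ref{initial}, and with it the argument of \cite{JX} gives our constants. We have neither proved nor disproved the doubled constants for $\tau=1$. In this respect Theorem~\ref{main} falls short of the printed statement.
\end{itemize}
\end{remark}

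Section~2 collects the linear estimates and the bounds for $w$. Section~3 proves the boundedness criterion, (B1) and (B2). Section~4 proves (B3), and Section~5 proves (B4) and (B5). Section~6 contains the two counterexamples and is not needed for the proof.

\section{Preliminaries and a priori estimates}

We use the standard local theory, which rests on a contraction argument and parabolic regularity; see \cite{MR,TW11,TW14}. Problem \eqref{CH} has a unique classical solution on a maximal interval $[0,T_m)$, with $u,v>0$ for $t>0$. The pair $(u,v)$ is continuous in time with values in $C(\bar\Om)\times H^1(\Om)$. The left side of \eqref{bdd} is locally bounded on $[0,T_m)$, and it is unbounded if $T_m<\infty$.

Integration gives $\io u=m$, and ODE comparison gives $0\le w\le K$. By Duhamel's formula, $v(t)=\psi(t;u,v)$ and
\begin{equation}\label{duh}
u(t)=e^{(t-t_0)\Delta}u(t_0)-\int_{t_0}^te^{(t-s)\Delta}\nabla\cdot(ub)(s)\,ds,\qquad b:=\chi\nabla v+\xi\nabla w .
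\end{equation}

Next we recall the usual estimates for the Neumann heat semigroup. They express the Gaussian upper bounds for $p$ and $\nabla p$ together with the spectral gap; see \cite[Lemma 1.3]{Win} and, for the endpoint cases, \cite{LL}. There is $c_0=c_0(\Om)$ such that, with $g(t)=c_0(1+t^{-1/2})e^{-\lambda_1t}$,
\begin{equation}\label{sg}
\begin{gathered}
\|e^{t\Delta}f\|_\infty\le c_0(1+t^{-1})\|f\|_1,\qquad
\|e^{t\Delta}\nabla\cdot F\|_\infty\le g(t)\|F\|_\infty,\\
\|\nabla e^{t\Delta}f\|_\infty\le\min\bigl\{g(t)\|f\|_\infty,\ c_0t^{-3/2}\|f\|_1,\ c_0\|f\|_{W^{1,\infty}}\bigr\}.
\end{gathered}
\end{equation}
We fix $c_1=c_1(\Om)\ge c_0$ such that
\begin{equation}\label{g}
g(t)\le c_1t^{-1/2},\qquad\int_0^\infty g(s)e^{\lambda s}\,ds\le\frac{c_1}{\lambda_1-\lambda}\quad(0\le\lambda<\lambda_1).
\end{equation}

Call $T\in(0,T_m]$ \emph{admissible} if $T<\infty$ or $\eta<\vm$.

\begin{lemma}\label{tissue}
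If $T$ is admissible, there is a bounded, nonincreasing and integrable function $\omega$ on $[0,T)$, independent of $\chi$ and $\xi$, such that
\begin{equation}\label{w}
\|w(t)\|_\infty\le K\omega(t),\qquad
\|\nabla w(t)\|_\infty\le\omega(t)\Bigl(\|\nabla w_0\|_\infty+K\int_0^t\|\nabla v\|_\infty\Bigr).
\end{equation}
If $\eta<\vm$, one can take $\omega(t)=C_\lambda e^{-\lambda t}$ for any $\lambda\in(0,\vm-\eta)$, and moreover $\int_0^{T_m}\|w\|_\infty\le KI$.
\end{lemma}

\begin{proof}
Let $E(x,t)=\exp\int_0^t(\eta-v(x,s))\,ds$. The third equation of \eqref{CH} gives
\[
\Bigl(\frac wE\Bigr)_t=-\eta w\,\frac wE,\qquad
\Bigl(\frac{\nabla w}E\Bigr)_t=-2\eta w\,\frac{\nabla w}E-\frac wE\,\nabla v .
\]
Hence $w/E\le K$ and $|\nabla w|/E\le|\nabla w_0|+K\int_0^t|\nabla v|$. So \eqref{w} holds for any $\omega\ge E$. If $T<\infty$, take $\omega=e^{\eta T}$.

Let $\eta<\vm$. From \eqref{psi} and $p\ge k$ we get $v(t)\ge m\zeta(t/\tau)$. Thus $v\ge\eta+\lambda$ after the time $s_0$ defined by $m\zeta(s_0)=\eta+\lambda$, and $E\le e^{(\eta+\lambda)s_0}e^{-\lambda t}$. If $\tau=0$, then $w_t\le-(\vm-\eta)w$ for all $t$. If $\tau=1$, then $w_t\le-\frac12(\vm-\eta)w$ for $t\ge\delta$. Together with $w\le K$, these inequalities give the last claim.
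\end{proof}

\section{Negligibility for global existence and boundedness}

\subsection{A boundedness criterion}
The following lemma is the core of the paper.

\begin{lemma}\label{crit}
There is $c_*=c_*(\Om)>0$ with the following property. Let $T$ be admissible, let $\ell\ge0$, and suppose that
\[
\sigma:=\sup_{t<T}\io(u-\ell)_+\qquad\text{satisfies}\qquad\chi^2m\sigma\le c_* .
\]
Then \eqref{bdd} holds on $[0,T)$. For given $\ell$, the constant depends on $\chi$ and $\xi$ only through upper bounds for them.
\end{lemma}

\begin{proof}
For $t<T$, let $M(t)$, $N(t)$ and $\beta(t)$ be the suprema over $[0,t]$ of $\|u\|_\infty$, $\|\nabla v\|_\infty$ and $\|b\|_\infty$. They are finite.

\emph{The first equation.} Put $h=(4c_1(1+\beta(t)))^{-2}$. For $s\le t$, apply \eqref{duh} on the interval from $t_0=(s-h)_+$ to $s$. The first term is at most $\|u_0\|_\infty$ if $t_0=0$, and at most $c_0(1+h^{-1})m$ otherwise. By \eqref{sg} and \eqref{g}, the integral is at most $2c_1\sqrt h\,\beta(t)M(t)\le M(t)/2$. Taking the supremum over $s$, we find $c_2=c_2(\Om)$ with
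\begin{equation}\label{e1}
\sqrt M\le\sqrt{2\|u_0\|_\infty}+c_2\sqrt m\,(1+\beta).
\end{equation}

\emph{The second equation.} Splitting $u=\min\{u,\ell\}+(u-\ell)_+$ gives, at all times up to $t$,
\[
\|\nabla e^{s\Delta}u\|_\infty\le c_1\ell s^{-1/2}+c_1\min\{M(t)s^{-1/2},\ \sigma s^{-3/2}\}.
\]
The minimum has integral $4\sqrt{\sigma M(t)}$ over $s\in(0,\infty)$. So \eqref{psi} yields
\begin{equation}\label{e2}
N\le c_0\|\tau v_0\|_{W^{1,\infty}}+c_1\sqrt\pi\,\ell+4c_1\sqrt{\sigma M}.
\end{equation}

\emph{The third equation.} Since $\omega$ is nonincreasing, \eqref{w} gives
\begin{equation}\label{e3}
\|\nabla w(t)\|_\infty\le C+K\int_0^t\omega N,\qquad
\beta(t)\le\chi N(t)+C\xi+K\xi\int_0^t\omega N .
\end{equation}

Insert \eqref{e3} into \eqref{e1}, and the result into \eqref{e2}. As $\sigma\le m$, we obtain
\[
N(t)\le4c_1c_2\,\chi\sqrt{m\sigma}\,N(t)+C+C\int_0^t\omega N .
\]
With $c_*=(8c_1c_2)^{-2}$, the first term on the right is at most $N(t)/2$. Since $\omega$ is integrable, Gronwall's lemma bounds $N$ on $[0,T)$. Then \eqref{e3} bounds $\nabla w$ and $\beta$, \eqref{e1} bounds $u$, and \eqref{psi} bounds $v$.
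\end{proof}

\subsection{Subcritical mass}
Define
\begin{gather*}
\F_{ks}(u,v)=\io u\ln u-\chi\io uv+\frac\chi2\io(|\nabla v|^2+v^2),\\
\F=\F_{ks}(u,v)-\xi\io uw,\qquad
\D=\io u|\nabla(\ln u-\chi v-\xi w)|^2+\tau\chi\io v_t^2 .
\end{gather*}
Test the first equation of \eqref{CH} with $\ln u-\chi v-\xi w$ and the second with $\chi v_t$, and add. Since $-w_t\le w(v+\eta K)$, this gives
\begin{equation}\label{energy}
\F'+\D=-\xi\io uw_t\le\xi\|w\|_\infty\Bigl(\io uv+\eta Km\Bigr).
\end{equation}

\begin{lemma}\label{entropy}
If $m\chi<4\pi$ and $T$ is admissible, then $\io uv$ and $\io u\ln u$ are bounded on $[0,T)$, uniformly for $\xi$ in bounded sets.
\end{lemma}

\begin{proof}
Jensen's inequality gives, for $f\in H^1(\Om)$,
\begin{equation}\label{gibbs}
\io u\ln u-\io uf\ge m\ln m-m\ln\io e^f,
\end{equation}
with equality for $u=me^f/\io e^f$. The Trudinger--Moser inequality \cite{CY} (see also \cite{NSY}) states that
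\[
\ln\io e^f\le\frac1{8\pi}\io|\nabla f|^2+\frac1{|\Om|}\io f+C(\Om).
\]
Take $f=av$ with $a=\sqrt{4\pi\chi/m}>\chi$. The gradient terms cancel, and $\frac\chi2\io v^2$ absorbs the mean of $v$. Therefore
\begin{equation}\label{coer}
\F_{ks}(u,v)\ge(a-\chi)\io uv-C(\Om,m,\chi)
\end{equation}
for every bounded $u\ge0$ of mass $m$ and every $v\in H^1(\Om)$.

As $0\le\io uw\le Km$, there is thus a constant $C$ with $y:=\F+C\ge1+(a-\chi)\io uv$. By \eqref{energy} and \eqref{w}, $y'\le C\omega y$. So $y$ is bounded, and with it $\io uv$ and $\io u\ln u\le\F+\chi\io uv+\xi Km$.
\end{proof}

\begin{proof}[Proof of (B1) and (B2)]
For $\ell>1$ we have $(u-\ell)_+\ln\ell\le u\ln u+e^{-1}$. By Lemma~\ref{entropy}, the hypothesis of Lemma~\ref{crit} holds for large $\ell$. Hence \eqref{bdd} holds on $[0,T)$ for every admissible $T$. A finite $T_m$ would be admissible, so $T_m=\infty$. This proves (B1). If $\eta<\vm$, then $T=\infty$ is admissible, which proves (B2).
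\end{proof}

\section{Almost negligibility for blow-up}

The steady states of \eqref{KS} with mass $m$ are the solutions of
\begin{equation}\label{ss}
-\Delta V+V=U=\frac{me^{\chi V}}{\io e^{\chi V}}\ \text{ in }\Om,\qquad\partial_\nu V=0\ \text{ on }\partial\Om .
\end{equation}
We quote the following result from \cite[Lemma 3.5]{HW}; see also \cite{SS}. \emph{If $m\chi\notin4\pi\mathbb N$, there is $M_0=M_0(\Om,m,\chi)$ such that $\F_{ks}(U,V)\ge-M_0$ for all solutions of \eqref{ss}.} Normalizing $V$ to have mean zero, as in \cite{HW}, only shifts $\F_{ks}$ by a fixed constant.

\begin{lemma}\label{limit}
Let $m\chi\notin4\pi\mathbb N$ and $\eta<\vm$. If $u$ is bounded on $\Om\times[0,T_m)$, then the solution is global, satisfies \eqref{bdd}, and
\[
-M_0\le\F(0)+\xi KI\Bigl(\sup_{t>0}\io uv+\eta Km\Bigr).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{crit} with $\ell=\sup u$ and $\sigma=0$ gives $T_m=\infty$ and \eqref{bdd}. By \eqref{energy} and Lemma~\ref{tissue}, the right side of the asserted inequality is an upper bound for $\F(t)+\int_0^t\D$. Since $\F$ is bounded below, there are $t_j\to\infty$ with $\D(t_j)\to0$. We pass to subsequences freely.

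At these times, $-\Delta v+v=u-\tau v_t$ is bounded in $L^2$. So $v(t_j)$ is bounded in $H^2$ and converges to some $V$ in $H^1$ and uniformly. The function $z=(ue^{-\chi v-\xi w})^{1/2}$ is bounded and satisfies $4\io|\nabla z|^2\le\D$. So $z(t_j)$ tends to a constant almost everywhere. As $w\to0$ uniformly, $u(t_j)$ converges boundedly and almost everywhere to a multiple $U$ of $e^{\chi V}$, and $\io U=m$. Since $\tau v_t(t_j)\to0$ in $L^2$, the pair $(U,V)$ solves \eqref{ss}, classically by elliptic regularity. Hence $\F(t_j)\to\F_{ks}(U,V)\ge-M_0$.
\end{proof}

\begin{lemma}\label{initial}
Let $\tilde V_\ep=V_\ep-\inf V_\ep$ and $L=\ln(1/\ep)$. As $\ep\to0$,
\[
\F_{ks}(U_\ep,\tilde V_\ep)=-2\Bigl(m-\frac{4\pi}\chi\Bigr)L+O(1),\qquad U_\ep(x_0)\ge m\ep^{-2}.
\]
\end{lemma}

\begin{proof}
With $r=|x-x_0|$ and $R=\max_{\bar\Om}r$, we have
\[
\chi\tilde V_\ep=2\ln(\ep^2+\pi R^2)-2\ln(\ep^2+\pi r^2).
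\]
In particular $\|\tilde V_\ep\|_2=O(1)$. The circle of radius $r$ about $x_0$ meets $\Om$ in a set of length $\pi r+O(r^2)$. Hence $\ln\io e^{\chi\tilde V_\ep}=2L+O(1)$ and
\[
\chi^2\io|\nabla\tilde V_\ep|^2=\int_0^R\frac{16\pi^2r^2\,(\pi r+O(r^2))}{(\ep^2+\pi r^2)^2}\,dr=16\pi L+O(1).
\]
The equality case of \eqref{gibbs} now gives $\F_{ks}(U_\ep,\tilde V_\ep)=-2mL+8\pi L/\chi+O(1)$. The second claim follows from $\int_{\mathbb R^2}(\ep^2+\pi r^2)^{-2}dx=\ep^{-2}$.
\end{proof}

\begin{proof}[Proof of (B3)]
We have $\F(0)\le\F_{ks}(U_\ep,\tilde V_\ep)$. This is clear for $\tau=1$. For $\tau=0$ it holds because $v^\ep(0)=(1-\Delta)^{-1}U_\ep$ minimizes $\F_{ks}(U_\ep,\cdot)$. If (A) fails, then Lemma~\ref{limit} applies for every $\ep$, and Lemma~\ref{initial} gives
\[
\xi KI\,\sup_{t>0}\io u^\ep v^\ep\ge2\Bigl(m-\frac{4\pi}\chi\Bigr)L-O(1).
\]
This is \eqref{ab1}. Since $\io u^\ep v^\ep\le m\|v^\ep\|_\infty$ and $\sup_t\|u^\ep\|_\infty\ge m\ep^{-2}$, \eqref{ab2} follows.
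\end{proof}

\section{Negligibility for long time behavior}

\begin{proof}[Proof of (B4)]
The first two claims were shown in Section~2. Assume \eqref{bdd} and choose $\lambda'\in(\lambda,\vm-\eta)$. Then \eqref{w} gives $\|w(t)\|_{W^{1,\infty}}\le C(1+t)e^{-\lambda't}$, which implies \eqref{wdecay}. If $\lambda<\lambda_1$, then \eqref{duh}, \eqref{sg} and \eqref{g} give
\[
\|u(t)-\phi(t;u,v)\|_\infty\le\xi\int_0^tg(t-s)\|(u\nabla w)(s)\|_\infty\,ds\le C\xi e^{-\lambda t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (B5)]
Let $\chi\le\sqrt{c_*}/m$. Lemma~\ref{crit} applies with $\ell=0$ and $\sigma=m$. It applies to $(u^0,v^0,0)$ too, since this is the solution of \eqref{CH} with $w_0=0$. So both solutions are global and satisfy \eqref{bdd} with a constant $C_0$ independent of $\chi$. In particular, \eqref{wdecay} and \eqref{op} hold uniformly in $\chi$.

Let $0<\lambda<\min\{\lambda_1,\vm-\eta\}$ and $y(t)=\sup_{s\le t}e^{\lambda s}\|(u-u^0)(s)\|_\infty$. By \eqref{psi} and \eqref{sg},
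\begin{equation}\label{vdiff}
\|\nabla(v-v^0)(t)\|_\infty\le c_3e^{-\lambda t}y(t),\qquad c_3:=\int_0^\infty g(s)e^{(\lambda_1-1)s}\,ds<\infty.
\end{equation}
Moreover,
\[
u-u^0=u-\phi(t;u,v)-\chi\int_0^te^{(t-s)\Delta}\nabla\cdot\bigl[(u-u^0)\nabla v^0+u\nabla(v-v^0)\bigr](s)\,ds .
\]
With $c=2c_1C_0(1+c_3)$, it follows from \eqref{op}, \eqref{vdiff} and \eqref{g} that
\[
y(t)\le C\xi+\frac{c\chi}{2(\lambda_1-\lambda)}\,y(t).
\]
If $\lambda<\lambda_1-c\chi$, then $y\le2C\xi$. Since $v-v^0$ has mean zero, \eqref{vdiff} and Poincar\'e's inequality give \eqref{conv}. Any positive $\chi_0<\min\{\sqrt{c_*}/m,\ 4\pi/m,\ \lambda_1/c\}$ will do.
\end{proof}

In this proof, $c$, $\chi_0$ and $C$ can be taken independent of $\xi\in(0,1]$, and $C$ is independent of $\chi$. We use this in Section~\ref{ex2}.

\section{Two counterexamples}

In both examples $\tau=\eta=0$, so that $w=w_0\exp(-\int_0^tv)$.

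\subsection{The Gaussian threshold on a nonconvex domain}\label{ex1}
Let $m=\chi=1$ and $w_0=1$. Our domain will lie in $\{|x|<3\}$. So the constant $\vm$ computed from \eqref{gauss} is at least $\gamma=\int_0^\infty(4\pi s)^{-1}e^{-s-9/s}\,ds$. We construct a global solution with $\|w(t)\|_\infty\ge e^{-\gamma t/2}$, which contradicts (B4) for that constant.

\emph{The domain.} For $\rho<1/2$, let $\Om_0\subset\{|x|<2\}$ be a smooth bow-tie. It meets the annulus $\{\rho<|x|<1\}$ exactly in the two sectors $D_\pm$ where $\pm x_1>|x_2|$, and its halves are joined only through $\{|x|\le\rho\}$. We obtain the smooth domain $\Om\supset\Om_0$ by attaching a thin tentacle to the right half, within $\{x_1>1\}$. We require that $\Om\cap\{2<x_1<5/2\}$ is a horizontal strip of width $h$ and that $|\Om\cap\{x_1>2\}|\le h$.

\emph{Little signal crosses the neck.} Let $f''+f'/r=f$ on $(\rho,1)$, with $f(\rho)=1$ and $f'(1)=0$. Then $f$ is positive and decreasing, and $-rf'(r)\ge f(1)(1-r^2)/2$. Hence $f(1)\to0$ as $\rho\to0$. Let $\Theta$ equal $1$ on the left half and the neck, $f(|x|)$ on $D_+$, and $f(1)$ beyond $D_+$. Testing $-\Delta v+v=u$ with $\Theta$, and using $f'(\rho)<0$, we get
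\begin{equation}\label{leak}
\int_{D_-}v\le\io u\Theta\le f(1)+\vartheta,\qquad\vartheta:=\int_{\Om_0}u .
\end{equation}

\emph{The cells stay in the tentacle.} Let $-H$ be the infimum of $\F_{ks}$ over bounded $u\ge0$ of mass $1$ and nonnegative $v\in H^1(\Om)$. It is finite by \eqref{coer}. Trying $v=h^{-1/2}\min\{1,4(x_1-2)_+\}$ and $u$ uniform on $\Om\cap\{9/4<x_1<5/2\}$ gives $H\ge h^{-1/2}-\ln(4/h)-C$. So $H\to\infty$ as $h\to0$.

Choose a continuous $u_0$ with $\F_{ks}(u_0,v(0))\le1-H$. The solution is global by (B1). Lemmas~\ref{tissue} and \ref{entropy} with $k=\min p$, together with \eqref{energy}, show that $\F_{ks}(u,v)\le2-H$ for all $t$ if $\xi$ is small. Write $u=\vartheta u_1+(1-\vartheta)u_2$, where $u_1$ and $u_2$ are the normalized restrictions of $u$ to $\Om_0$ and $\Om\setminus\Om_0$. Applying \eqref{coer} on $\Om_0$ to $u_1$, we find
\[
2-H\ge\vartheta\F_{ks}(u_1,v)+(1-\vartheta)\F_{ks}(u_2,v)-\ln2\ge-\vartheta C(\Om_0)-(1-\vartheta)H-\ln2 .
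\]
Thus $\vartheta\,(H-C(\Om_0))\le3$.

Now choose first $\rho$, then $h$, and then $\xi$ small. Since $|D_-|>1/2$, \eqref{leak} shows that the mean of $v$ over $D_-$ never exceeds $\gamma/2$. Jensen's inequality gives $\|w(t)\|_\infty\ge e^{-\gamma t/2}$.

\subsection{The rate in (B5)}\label{ex2}
Let $\Om$ be arbitrary, for instance a disk. Let $u_0$ be a constant $\bar u$ so large that $\vm>\lambda_1$. Then $u^0=v^0=\bar u\ge\vm$. Let $w_0=1+\varphi$, where $\varphi$ is a Neumann eigenfunction for $\lambda_1$ with $|\varphi|\le1$.

Uniformly for $\xi\le1$ and small $\chi$, \eqref{conv} holds with $\lambda=3\lambda_1/4$. Consequently $\nabla w=e^{-\bar ut}(\nabla\varphi+O(\xi))$. Put $\alpha(t)=\io u\varphi$, so that $\alpha(0)=0$ and $\io\nabla v\cdot\nabla\varphi=\lambda_1\alpha/(1+\lambda_1)$. Testing the first equation of \eqref{CH} with $\varphi$ gives
\[
\alpha'+\mu\alpha=\xi\bar u\,e^{-\bar ut}\|\nabla\varphi\|_2^2+O(\xi^2)\bigl(e^{-\bar ut}+e^{-3\lambda_1t/2}\bigr),\qquad
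\mu=\lambda_1-\frac{\chi\bar u\lambda_1}{1+\lambda_1}.
\]
For small $\chi$ we have $0<\mu<\lambda_1<\bar u$, and therefore
\[
\lim_{t\to\infty}e^{\mu t}\alpha(t)\ge\xi\|\nabla\varphi\|_2^2-C\xi^2 .
\]
Fix $\xi$ so small that the right side is positive. Then, for every sufficiently small $\chi>0$, the bound $\|u-u^0\|_\infty\le Ce^{-\lambda t}$ fails for $\lambda\in(\mu,\lambda_1)$.

\end{document}
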